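\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Typical leaves of foliated 2-complexes of thin type]{Typical leaves of
foliated 2-complexes\\ of thin type: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.Dynnikov and A.Skripchenko proved that if the $\mathbb R$-tree associated with
a cooriented measured foliated $2$-complex of thin type is self-similar, then
almost every leaf has one end, and the cores of the leaves form a set of Hausdorff
dimension strictly between $1$ and $2$. We give a short proof, which needs neither
periodicity of the Rips machine, nor train tracks, nor Perron--Frobenius theory.
We also give a short proof that without self-similarity almost all leaves may have
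two ends.
\end{abstract}

\maketitle

\section{Introduction}

Foliated $2$-complexes of thin type were discovered by G.Levitt~\cite{l93a}. They
arise in the study of group actions on $\mathbb R$-trees and in S.P.Novikov's
problem on plane sections of $3$-periodic surfaces~\cite{dyn08}, where the number
of components of a chaotic section is governed by the number of ends of a typical
leaf. By the work of M.Bestvina and M.Feighn~\cite{bf95} and D.Gaboriau~\cite{g96},
such a complex has uncountably many $1$-ended leaves and uncountably many
$2$-ended ones. This does not tell which kind prevails in measure.

The main theorem of I.Dynnikov and A.Skripchenko in~\cite{ds14} says that $1$-ended
leaves prevail whenever the associated $\mathbb R$-tree is self-similar. Their proof
normalizes the singular leaves, realizes the homothety of the tree by a map of the
complex, and uses block decompositions to produce a periodic run of the Rips
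machine. It ends with a comparison of two eigenvalues. Another route, suggested by
T.Coulbois and recorded in~\cite{ds14}, combines his dimension formula~\cite{c10}
with an inequality of M.Handel and L.Mosher~\cite{hm07}. Both of these results rest
on train tracks and require the automorphism to be fully irreducible.

The proof below rests on one observation: two transversals whose images in the
$\mathbb R$-tree overlap in a definite length lie a bounded distance apart. It
follows that a homothety that expands the tree contracts the leaves on a large
scale. So, at every magnification, points of the cores stay close to the cores.
The cores leave gaps at the unit scale, hence at all scales, and this gives the
upper bound for the dimension. The same contraction shows that a path in a leaf
rarely returns to a short transversal, which gives the lower bound. We obtain the
theorem in full, though not the expression for the dimension through eigenvalues
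that appears in the course of the original proof.

Several ingredients are borrowed. Contraction along leaves is central
to~\cite{hm07}, where it comes from a train track map. Describing an
$\mathbb R$-tree by translates of finite subtrees, and comparing it with a
simplicial tree, is familiar from~\cite{gl95,gui05}. Our sets $\Omega_e$ are a
version of the limit set of~\cite{g96,c10}.

It is also shown in~\cite{ds14} that $2$-ended leaves can prevail, and simpler
examples were found in~\cite{ds15}. We verify the latter directly, without matrix
computations or unique ergodicity.

Section~\ref{sec-prelim} recalls the definitions and the facts that we quote.
Section~\ref{sec-self} proves the main theorem. Section~\ref{sec-example}, which is
independent of it, treats the examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Unions of bands}
The terminology follows~\cite{ds14}. \emph{A union of bands} $Y$ consists of a
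finite disjoint union $D\subset\mathbb R$ of closed intervals, \emph{the support},
and finitely many \emph{bands} $[a,b]\times[0,1]$ whose horizontal sides, \emph{the
bases}, are glued into $D$ by translations. Intervals and bands may be degenerate.
\emph{The leaves} of the form $dx$ are locally finite graphs, with vertices in $D$
and vertical arcs of bands as edges. We call a leaf \emph{singular} if it contains
an endpoint of a base, and \emph{regular} otherwise, and use the same words for its
points. There are finitely many singular leaves. All complexes are assumed
\emph{annulus-free}, so regular leaves are trees.

\emph{The core} of a locally finite graph is what remains after removing all finite
branches. For a tree it is the union of all lines (bi-infinite geodesics). An
infinite tree is $1$-ended if and only if its core is empty.

\subsection{Associated $\mathbb R$-tree}
Let $Y$ be connected, let $H$ be the subgroup of $\pi_1(Y)$ normally generated by
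loops in leaves, and let $\widetilde Y\to Y$ be the covering with group
$G=\pi_1(Y)/H$. Each leaf of $\widetilde Y$ projects isomorphically to a leaf
of~$Y$. \emph{The associated tree} $T$ is the set of leaves of $\widetilde Y$, the
distance between two leaves being the infimum of $\int|dx|$ over paths joining
them. As in~\cite{ds14}, this definition relies on Levitt's theorem~\cite{l93b} that
the distance is a metric and makes $T$ an $\mathbb R$-tree. The projection
$\pi:\widetilde Y\to T$ is isometric on horizontal arcs, since $dx$ is exact on
$\widetilde Y$.

The tree is \emph{self-similar} if there are an automorphism $\varphi$ of $G$ and a
bijection $\Phi:T\to T$ multiplying distances by some $\lambda\ne1$ such that
$\Phi(gp)=\varphi(g)\Phi(p)$. Inverting $\Phi$ if necessary, we assume $\lambda>1$.
(In~\cite{ds14} $\Phi$ also preserves an orientation. We will not need this.)

A general finite $2$-complex $X$ with a closed $1$-form $\omega$ has as its $2$-cells
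convex polygons on which $\omega=dx$. Its group and tree are defined in the same
way. It has the following \emph{model} $Y$, which is a union of bands. Take for $D$
disjoint copies of the vertices and transverse $1$-cells of $X$. Cut every $2$-cell
along the leaf segments through its vertices and make a band of each piece. Add
degenerate bands for the $1$-cells lying in leaves and for the incidences between
transverse $1$-cells and vertices. The natural map $Y\to X$ only contracts or
identifies finitely many arcs in singular leaves, and up to homotopy it attaches
discs along loops in these leaves. So $X$ and $Y$ have the same group, the same tree
and, with finitely many exceptions, the same leaves.

\subsection{Complexes of thin type}
\emph{A free arc} is a maximal open interval $J\subset D$ covered by one base and
disjoint from the others. \emph{The collapse from $J$} deletes $J$ and the open edges
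issuing from it, as well as any degenerate band left hanging at an endpoint of $J$.
Only terminal edges of leaves are deleted, and the result is a deformation retract
of~$Y$.

A union of bands $Y$ is \emph{of thin type} if its leaves are dense and there is an
infinite sequence of collapses $Y=Y_0\supset Y_1\supset\ldots$. Of the first
condition we use only that every regular leaf meets every open interval in $D$. A
complex $(X,\omega)$ is of thin type if its models are; the choice of the model does
not matter.

The next fact is standard~\cite{bf95,glp94} and is quoted in~\cite{ds14}. We include
a proof because the minimality hypotheses vary in the literature.

\begin{lemma}\label{lem-thin}
Let $Y$ be of thin type and let $D_k$ be the support of $Y_k$. Then the maximal
length of a component of $D_k$ tends to zero.
\end{lemma}

\begin{proof}
Otherwise some open interval $I$ lies in every $D_k$. The one-sided germs $x^-<x^+$
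at points $x\in D$ form a compact space in the order topology, and the bands define
homeomorphisms between clopen subsets of it. The germs whose orbits miss $I$ form a
closed invariant set, which is countable since regular leaves are dense. If it is
non-empty, a minimal closed invariant subset of it has an isolated point, so is
discrete, so is finite. This gives finite regular leaves nearby, which is absurd.
Thus every orbit meets $I$. By compactness, there is $R$ such that every regular
point of $D$ is at most $R$ edges away from $I$.

Let $\Sigma\subset D$ be the finite set of points at most $R$ edges away from
endpoints of bases of $Y$. Let $J$ be one of the collapsed arcs, $x\in J$ a regular
point, and $x+W$ the component of $D\setminus\Sigma$ containing $x$. The edge deleted
with $x$ cuts off a finite branch rooted at $x$. This branch misses $I$, so its depth
is less than $R$. Hence it can be translated, together with that edge, by any
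$t\in W$ without change of valences. For every vertex $y$ of the branch, the interval
$y+W$ is deleted in a single collapse. This follows by induction from the tips:
$y+W$ meets no free arc until the intervals of all children of $y$ are gone, and then
it lies in one free arc. So each of the infinitely many disjoint arcs $J$ contains a
component of $D\setminus\Sigma$, a contradiction.
\end{proof}

\subsection{Quasi-isometries and Hausdorff dimension}
We write $\dim$ for Hausdorff dimension and use three textbook facts.

\begin{itemize}
\item[(F1)] Let $G$ act freely and cocompactly on a locally finite tree, let
$\varphi$ be an automorphism of $G$, and let $F$ be a self-map of the vertex set with
$F(gv)=\varphi(g)F(v)$. Then $F$ is a quasi-isometry, and the image of any line is
at Hausdorff distance at most $C(F)$ from a line \cite[I.8.19 and III.H.1.7]{bh99}.
This is a form of bounded cancellation.
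\item[(F2)] If a non-zero finite measure $\nu$ on an interval satisfies
$\nu(I)\leqslant C|I|^s$ for all short subintervals $I$, then its support has
dimension at least $s$ \cite[Ch.~4]{fal}.
\item[(F3)] $\dim(E\times[0,1])=1+\dim E$ for Borel sets $E\subset\mathbb R$
\cite[Ch.~7]{fal}.
\end{itemize}

\section{The self-similar case}\label{sec-self}

\begin{theorem}[\cite{ds14}]\label{thm-main}
Let $(X,\omega)$ be an annulus-free $2$-complex of thin type whose associated tree is
self-similar. Then the leaves that are not $1$-ended trees form a set of measure
zero, and the union of the cores of all leaves has Hausdorff dimension strictly
between $1$ and $2$.
\end{theorem}

We replace $X$ by its model $Y$. The proof has three steps. We first place all leaves
of $\widetilde Y$ in one simplicial tree, then show that $\Phi$ contracts them, and
finally deduce the two bounds for the dimension.

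\subsection{Leaves as subtrees of a simplicial tree}
Every simple closed curve in a leaf of $Y$ contains a vertical side of a band, as
otherwise it could be pushed into a regular leaf. So the leaves become forests after
deleting finitely many edges, and the union $Z$ of all such curves is a finite graph.
Collapses do not affect $Z$. By Lemma~\ref{lem-thin} we can fix $m$ such that distinct
vertices of $Z$ lie in distinct components of $D_m$.

Replace each component of $D_m$ by a vertex and each band of $Y_m$ by an edge. This
gives a graph homotopy equivalent to $Y$, in which $Z$ is embedded. Contracting every
component of $Z$ to a point kills exactly $H$, so it produces a finite graph with
fundamental group $G$. Let $S$ be its universal covering, with the edge metric $\rho$.
The group $G$ acts freely and cocompactly on the locally finite tree $S$, and we have
an equivariant map
$$\tau:\widetilde Y_m\to S,$$
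where $\widetilde Y_m\subset\widetilde Y$ is the preimage of $Y_m$. Over each vertex of
$S$ lies a finite connected subcomplex. Over each edge $e$ lies a single band, whose
image in $T$ is an arc that we denote by $\sigma_e$.

For $p\in T$ let $\ell_p=\pi^{-1}(p)\cap\widetilde Y_m$. This is the leaf $p$ with some
finite branches removed, so it is connected and has the same core. Put
$$L_p=\tau(\ell_p).$$
This subtree of $S$ contains an edge $e$ if and only if $p\in\sigma_e$. The graph
$\ell_p$ has exactly one edge over each edge of $L_p$, and a finite subgraph over each
vertex. Hence, for regular $p$, the tree $L_p$ is infinite, and an edge of $L_p$ lies
in $\core(L_p)$ if and only if the edge over it lies in $\core(\ell_p)$.

Let $\Omega_e^k$ be the set of $p$ such that $e$ is the middle edge of a segment of
length $2k+1$ in $L_p$. It is a finite union of intersections of arcs $\sigma_{e'}$,
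so it is closed. By local finiteness,
$$\Omega_e:=\bigcap_k\Omega_e^k=\{p\in\sigma_e: e\subset\core(L_p)\}.$$

\begin{lemma}\label{lem-gaps}
For any $\delta>0$ there is $k$ such that no $\Omega_e^k$ contains an arc of length
$\delta$. In particular, $\Omega_e$ is closed and contains no non-degenerate arc.
\end{lemma}

\begin{proof}
If $p\in\Omega_e^k$, the edge of $\ell_p$ over $e$ is the middle of a simple path of
length $2k+1$ in $\ell_p$. A collapse deletes only terminal edges, so the projection
of this edge survives in $Y_{m+k}$. Thus an arc in $\Omega_e^k$ gives an interval of
the same length in $D_{m+k}$, and Lemma~\ref{lem-thin} applies.
\end{proof}

For an integer $r\geqslant1$ and a vertex $v$ of $S$ put
$$K_v=\{p\in T:\rho(v,L_p)\leqslant r\}.$$
This is the image under $\pi$ of the finite connected complex lying over the $r$-ball
around $v$. So $K_v$ is a finite subtree of $T$, that is, a connected finite union of
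arcs. We have $K_{gv}=gK_v$, and $\sigma_e\subset K_v$ if $v$ is an endpoint of $e$.

\begin{lemma}\label{lem-K}
If $r$ is large enough, the following hold.
\begin{enumerate}
\item For any $p\in T$ some $K_v$ contains an initial piece of every arc issuing
from~$p$.
\item For any $\delta>0$ there is an integer $A(\delta)\geqslant1$ such that
$\diam(K_u\cap K_v)\geqslant\delta$ implies $\rho(u,v)\leqslant A(\delta)$.
\item For any $l$ there is $\delta(l)>0$ such that
$\diam(K_u\cap K_v)\geqslant\delta(l)$ whenever $\rho(u,v)\leqslant l$ and
$K_u\cap K_v$ contains a regular point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any two leaves are joined in $\widetilde Y_m$ by a path made of finitely many edges
of leaves and arcs of the support. So any arc of $T$ is covered by the images of
finitely many arcs of the support. Hence any germ of an arc issuing from $p$ is the
image of a left or right germ of the support at a vertex of $\ell_p$.

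The two ends of an edge that is not a side of a band give the same two germs. The
connected graph $\ell_p$ contains finitely many sides of bands, and none if $p$ is
regular. Therefore finitely many vertices of $\ell_p$ give all germs at $p$, and for
regular $p$ any single vertex does. There are finitely many $G$-orbits of singular $p$,
so one $r$ serves for all $p$.

(2) Take $k$ from Lemma~\ref{lem-gaps} and suppose $\rho(u,v)>2r+2k$. For any
$p\in K_u\cap K_v$ the tree $L_p$ meets the $r$-balls around $u$ and $v$, so it contains
the segment between these balls. Hence $K_u\cap K_v\subset\Omega_e^k$ for a middle edge
$e$ of that segment. Being a subtree, $K_u\cap K_v$ has diameter less than $\delta$.

(3) By the proof of (1), both $K_u$ and $K_v$ contain the two germs at a common regular
point, so the diameter is positive. There are finitely many $G$-orbits of pairs $(u,v)$
with $\rho(u,v)\leqslant l$.
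\end{proof}

We fix such an $r$.

\subsection{Contraction along the leaves}
Choose a self-map $F$ of the vertex set of $S$ with $F(gv)=\varphi(g)F(v)$. By
Lemma~\ref{lem-K}(1), the compact finite tree $\Phi K_v$ is covered by the relative
interiors of finitely many sets $K_u\cap\Phi K_v$. Choose such a cover for one $v$ in
each $G$-orbit, and use its translate by $\varphi(g)$ for $gv$. These covers have a
common Lebesgue number. So there are $\varepsilon>0$ and, for all $v$ and $p\in K_v$,
vertices $f_p(v)$ such that
\begin{equation}\label{eq-f}
\Phi K_v\cap B(\Phi p,\varepsilon)\subset K_{f_p(v)},\qquad
\sup_{p,v}\rho\bigl(f_p(v),F(v)\bigr)<\infty,
\end{equation}
where $B$ denotes a closed ball in $T$.

Put $f_p^n=f_{\Phi^{n-1}p}\circ\dots\circ f_{\Phi p}\circ f_p$. Since $\Phi$ expands, we
have $B(\Phi q,\varepsilon)\subset\Phi B(q,\varepsilon)$, and induction gives
\begin{equation}\label{eq-iter}
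\Phi^nK_v\cap B(\Phi^np,\varepsilon)\subset K_{f_p^n(v)}\qquad(n\geqslant0)
\end{equation}
with the same $\varepsilon$ for all $n$. Put $A=A(\varepsilon)$. Thus
\begin{equation}\label{eq-A}
\rho(u,v)\leqslant A\quad\text{whenever $K_u$ and $K_v$ share an arc of length }
\varepsilon.
\end{equation}
Call $p\in T$ \emph{generic} if $\Phi^np$ is regular for all $n\geqslant0$. All but
countably many points are generic.

\begin{proposition}\label{prop-contr}
After replacing $\Phi$, $\varphi$, $F$ and $f$ by their $N$th iterates for a suitable
$N$, there is $R$ such that for all generic $p$ and all $n\geqslant0$
\begin{align}
\rho\bigl(f_p^n(u),f_p^n(v)\bigr)&\leqslant2^{-n}\rho(u,v)+2A
&&\text{if }p\in K_u\cap K_v,\label{eq-contr}\\
\rho\bigl(f_p^n(v),\core(L_{\Phi^np})\bigr)&\leqslant R
&&\text{if }v\in\core(L_p).\label{eq-core}
\end{align}
\end{proposition}

\begin{proof}
Take $N$ with $\lambda^N\delta(2A)\geqslant\varepsilon$. The replacement preserves
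\eqref{eq-f} and \eqref{eq-iter} with the same $\varepsilon$; for the second part of
\eqref{eq-f} we use that $F$ is a quasi-isometry. So we may assume
$\lambda\delta(2A)\geqslant\varepsilon$.

Let $p\in K_u\cap K_v$, and suppose first that $\rho(u,v)\leqslant2A$. By
Lemma~\ref{lem-K}(3), the tree $\Phi(K_u\cap K_v)$, which contains $\Phi p$, has diameter
at least $\varepsilon$. So its intersection with $B(\Phi p,\varepsilon)$ contains an arc
of length $\varepsilon$. By \eqref{eq-f} and \eqref{eq-A},
$\rho(f_p(u),f_p(v))\leqslant A$.

In general, $p\in K_w$ for every vertex $w$ of the segment $[u,v]$, because the
$r$-neighborhood of $L_p$ is a subtree. Cutting this segment into
$\lceil\rho(u,v)/(2A)\rceil$ pieces of length at most $2A$, we get
\begin{equation}\label{eq-step}
\rho\bigl(f_p(u),f_p(v)\bigr)\leqslant\tfrac12\rho(u,v)+A.
\end{equation}
Iteration gives \eqref{eq-contr}.

By (F1) and \eqref{eq-f}, there is a constant $C$ such that the image under $f_p$ of any
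line in $L_p$ is at Hausdorff distance at most $C$ from a line of $S$. The latter line
stays within $C+r$ of the subtree $L_{\Phi p}$, so it lies in $L_{\Phi p}$. Thus $f_p$
takes $\core(L_p)$ into the $C$-neighborhood of $\core(L_{\Phi p})$. If $\core(L_p)$ is
non-empty, apply \eqref{eq-step} with $u$ the vertex of this core nearest to $v$:
$$\rho\bigl(f_p(v),\core(L_{\Phi p})\bigr)\leqslant
\tfrac12\rho\bigl(v,\core(L_p)\bigr)+A+C.$$
Iteration gives \eqref{eq-core} with $R=2(A+C)$.
\end{proof}

\subsection{Two bounds for the dimension}
Both bounds use the following consequence of \eqref{eq-iter}. If $\alpha\subset K_v$ is
an arc of length $\varepsilon\lambda^{-n}$, then
\begin{equation}\label{eq-arc}
\Phi^n\alpha\text{ has length }\varepsilon\text{ and lies in }K_{f_p^n(v)}
\text{ for every }p\in\alpha.
\end{equation}

\begin{lemma}\label{lem-upper}
We have $\dim\Omega_e<1$ for every edge $e$.
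\end{lemma}

\begin{proof}
For a vertex $u$ let $Q_u$ be the union of the sets $\Omega_{e'}$ over the finitely many
edges $e'$ at distance at most $R+A$ from $u$. By Lemma~\ref{lem-gaps} it meets every
non-degenerate arc in a closed nowhere dense set. In the finite tree $K_u$ one can choose
finitely many non-degenerate arcs so that any arc of length $\varepsilon$ contains one of
them, and then shrink them so that they miss $Q_u$. There are finitely many orbits of
vertices. So there is $c>0$ such that, for all $u$, any arc of length $\varepsilon$ in
$K_u$ has a subarc of length $c\varepsilon$ missing $Q_u$.

Let $v$ be an endpoint of $e$ and let $\alpha\subset\sigma_e$ be an arc of length
$\varepsilon\lambda^{-n}$. By \eqref{eq-arc} we can fix $u$ with
$\Phi^n\alpha\subset K_u$. Let $p\in\alpha\cap\Omega_e$ be generic. Then
$\rho(u,f_p^n(v))\leqslant A$ by \eqref{eq-arc} and \eqref{eq-A}. By \eqref{eq-core}, the
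core of $L_{\Phi^np}$ passes within $R+A$ of $u$, that is, $\Phi^np\in Q_u$. Therefore
$\alpha$ has a subarc of length $c|\alpha|$ with no generic point of $\Omega_e$.

Fix an integer $b\geqslant2\lambda/c$. We have shown that if a subarc of $\sigma_e$ of
length at most $\varepsilon$ is divided into $b$ equal parts, then one part contains no
generic point of $\Omega_e$. So, for every $j$, these points are covered by $O((b-1)^j)$
arcs of length at most $\varepsilon b^{-j}$. Hence
$\dim\Omega_e\leqslant\log(b-1)/\log b$.
\end{proof}

\begin{lemma}\label{lem-lower}
We have $\dim\Omega_e>0$ for some edge $e$.
\end{lemma}

\begin{proof}
Take a generic $p$ and a ray in $L_p$ with edges $e_1,e_2,\ldots$. For some edge $e$ the
set $\mathcal I=\{i:e_i\in Ge\}$ has positive upper density. For $i\in\mathcal I$ write
$e_i=g_ie$ and $p_i=g_i^{-1}p\in\sigma_e$. Let $\nu_j$ be the measure that puts mass $1/j$
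at each $p_i$ with $i\leqslant j$, and let $\nu$ be a non-zero weak limit of a subsequence
of $(\nu_j)$. For $i>k$ the point $p_i$ lies in the closed set $\Omega_e^k$, so $\nu$ is
supported in $\Omega_e$.

As before, let $v$ be an endpoint of $e$, let $\alpha\subset\sigma_e$ have length
$\varepsilon\lambda^{-n}$, and fix $u$ with $\Phi^n\alpha\subset K_u$. Among any $2^n$
consecutive indices, consider those $i\in\mathcal I$ for which $p_i\in\alpha$. The vertices
$g_iv$ are within $2^n$ of each other. By \eqref{eq-contr}, the vertices $f_p^n(g_iv)$ are
within $2A+1$ of each other.

Since $p\in g_i\alpha\subset K_{g_iv}$, the arc $\Phi^n(g_i\alpha)$ lies in
$K_{f_p^n(g_iv)}$ by \eqref{eq-arc}. It also lies in $K_{\varphi^n(g_i)u}$. By
\eqref{eq-A}, the vertices $\varphi^n(g_i)u$ are therefore within $4A+1$ of each other.
They are distinct, since $G$ acts freely. So their number is at most a constant $M$
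independent of $n$ and $\alpha$.

It follows that the interior of $\alpha$ relative to $\sigma_e$ has $\nu$-measure at most
$M2^{-n}$. By (F2), $\dim\Omega_e\geqslant\log2/\log\lambda$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm-main}}
There are finitely many orbits of edges, so $s=\max_e\dim\Omega_e$ lies in $(0,1)$ by
Lemmas~\ref{lem-upper} and~\ref{lem-lower}. Let $\mathcal C\subset Y$ be the union of all
cores, and let $\mathcal N\supset\mathcal C$ be the union of the leaves that are not
$1$-ended trees.

Up to countably many vertical arcs, $\mathcal C$ contains a copy of each
$\Omega_e\times[0,1]$. So $\dim\mathcal C\geqslant1+s$ by (F3). Conversely, every regular
leaf in $\mathcal N$ contains a line, so it meets one of these copies. Paths in leaves move
points of $D$ by translations from a countable set. Hence $\mathcal N\cap D$ is covered by
a countable set and countably many isometric copies of the sets $\Omega_e$, and
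$\dim\mathcal N\leqslant1+s$. Thus
$$\dim\mathcal C=\dim\mathcal N=1+s\in(1,2),$$
and in particular $\mathcal N$ has measure zero.\qed

\section{Unions of bands with two-ended typical leaves}\label{sec-example}

\begin{theorem}[\cite{ds14}]\label{thm-two}
For uncountably many unions of bands of thin type, almost every leaf is a $2$-ended tree.
\end{theorem}

We use the family from~\cite{ds15}. Let $k_0,k_1,\ldots$ be positive integers with
$\sum1/k_n<\infty$, and let $w_0=1,w_1,w_2,\ldots$ be positive numbers such that
$$w_n=k_n(w_{n+1}+w_{n+2})+w_{n+3}.$$
To find them, run the recursion backwards from $w_j=w_{j+1}=w_{j+2}>0$, normalize, and
pass to a limit along a subsequence of $j\to\infty$. The limit is non-increasing, so
$w_{n+1}=0$ would force $w_n=0$. Hence it is positive.

Let $Z_n$ be the union of bands with support $I_n=[0,s_n]$, where
$s_n=w_n+w_{n+1}+w_{n+2}$, and three bands joining $[0,w]$ to $[s_n-w,s_n]$ for
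$w=w_n,w_{n+1},w_{n+2}$, in this order. An edge \emph{starts} at its end in $[0,w]$. Since
$k_n=\lfloor w_n/(w_{n+1}+w_{n+2})\rfloor$, different sequences $(k_n)$ give different
complexes $Z_0$. So Theorem~\ref{thm-two} follows from the next statement.

\begin{proposition}
The complex $Z_0$ is annulus-free and of thin type, and almost every leaf of it has two
ends.
\end{proposition}

\begin{proof}
For a given $n$ write $(a,b,c,a')=(w_n,\ldots,w_{n+3})$, $t=b+c$ and $k=k_n$.

\emph{Induction.} The edges of the first band of $Z_n$ that start in $(a',a]$ form disjoint
chains $y,y+t,\ldots,y+kt$ with $y\in(a',a'+t]$. Contracting each chain to its point $y$
turns the leaves of $Z_n$ into those of $Z_{n+1}$, and the rest of the first band becomes
the third band. (This is the usual Rauzy induction for this family, see~\cite{ahs}.) The
contraction kills no cycle and preserves the number of ends. A surviving edge keeps its
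starting point, and it lies in the core afterwards if and only if it did before. Since
$w_n\to0$, any edge starting at a point $x>0$ is eventually contracted. So regular leaves
are trees.

The intervals $I_{n+1}+jt$, $0\leqslant j\leqslant k$, cover $I_n$, and these translations
move points of $I_{n+1}$ along leaves. By induction, $I_0$ is a finite union of translates
of $I_n$ along leaves. Every leaf meets $I_n$, hence all these translates. So every leaf is
dense.

\emph{At least two ends.} Let $\mu_n(R)$ be the measure of the set of edges in the first
band of $Z_n$ that cut off a branch with at most $R$ vertices. Edges starting in
$[Rt,a-Rt]$ are not of this kind, so $\mu_n(R)/w_n\leqslant2R/k_n\to0$ as $n\to\infty$.

Consider a chain whose last vertex lies in $(s_n-b,s_n-c)$. Together with the edge of the
second band at that vertex, it forms a path whose inner vertices have valence two. This
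path becomes a single edge of the first band of $Z_{n+1}$. If an edge of the chain cuts off
at most $R$ vertices, so does that single edge. The other chains have total width $2c$.
Hence $\mu_n(R)\leqslant k\mu_{n+1}(R)+2kc+a'$. Using $a\geqslant kb$ and
$a'\leqslant c\leqslant b/k_{n+1}$, we get
$$\frac{\mu_n(R)}{w_n}\leqslant\frac{\mu_{n+1}(R)}{w_{n+1}}+\frac3{k_{n+1}},
\qquad\text{so}\qquad
\frac{\mu_n(R)}{w_n}\leqslant\eta_n:=\sum_{j>n}\frac3{k_j}.$$
Letting $R\to\infty$, we see that at most a proportion $\eta_n$ of the first band of $Z_n$
lies outside the cores. So $1$-ended leaves occupy at most a proportion $\eta_n+1/k_n$ of
$I_n$, and of each of its translates along leaves. Some of these translates cover $I_0$
with multiplicity at most two. The proportion in $I_0$ is thus at most $2(\eta_n+1/k_n)$
for every $n$, so it is zero.

\emph{Exactly two ends.} We use the standard count of mean valence (cf.~\cite{ad90}).
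Assign to each vertex outside a non-empty core the edge leading from it toward the core.
Up to null sets, this is a measure preserving bijection between the vertices and the edges
outside the cores. The total width of the bands equals $|I_0|$, so the vertices and the
edges of the cores also have equal measure. Thus the mean valence in the cores is two. As
no valence in a core is less than two, almost every core is a line.

\emph{Thinness.} Suppose that finitely many collapses lead from $Z_0$ to a complex with no
free arc. Its regular leaves have no terminal vertices, so they are the cores of the
regular leaves of $Z_0$. It has finitely many bands. Hence the regular edges of the first
band of $Z_0$ that start close enough to $0$ lie either all in the cores or all outside
them. But for $n$ divisible by $3$, the edges of this band starting in $[0,w_n]$ form the
first band of $Z_n$. For large $n$ most of them lie in the cores, while those starting in
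$(b,b+c)$ are terminal in $Z_n$. This contradiction shows that collapses can be continued
forever.
\end{proof}

\end{document}
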